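\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\title[Hypersurfaces expanding by non-concave curvature functions]
{Hypersurfaces expanding by arbitrary powers of non-concave curvature functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse curvature flow, non-concave curvature function, weak solution,
Aleksandrov reflection.}
\subjclass[2020]{53E10, 35K55, 35D40}

\begin{document}

\begin{abstract}
We study closed hypersurfaces of $\R^{n+1}$ and $\Hy^{n+1}$ expanding with speed
$F^{-\alpha}$, where $F$ is symmetric, increasing and homogeneous of degree one.
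For all $n\ge2$, all $\alpha>0$ and any embedded initial hypersurface, we prove that
a canonical weak solution is smooth and strictly convex once it leaves a fixed ball,
and converges smoothly after rescaling. No condition on the second derivatives of $F$
is used. Weak solutions cannot be avoided: the classical statement for convex initial
data holds for every $F$ only in the case $n=2$, $\alpha\le1$ of Li, Wang and Wei.
For surfaces and semialgebraic $F$, we determine exactly when it holds for $\alpha>1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $N=\R^{n+1}(\kappa)$, that is, $N=\R^{n+1}$ for $\kappa=0$ and
$N=\Hy^{n+1}$ for $\kappa=-1$. Let $\Omega_0\subset N$ be a compact domain with smooth
boundary $M_0$, contained in the ball $B_R$ of radius $R$ about a point $o$. For
$\alpha>0$ we consider the flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}X=F^{-\alpha}\nu
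\end{equation}
starting from $M_0$. Here $\nu$ is the outer unit normal, and $F$ is a function of the
principal curvatures $\lambda_1\le\dots\le\lambda_n$.

\begin{assump}\label{ass}
Let $\Gamma\subsetneq\R^n$ be an open, convex, symmetric cone containing the positive
cone $\Gamma_+$. We assume that
\begin{itemize}
\item[(i)] $F$ is smooth, symmetric and positive on $\Gamma$, and
$F_i:=\partial F/\partial\lambda_i>0$;
\item[(ii)] $F$ is homogeneous of degree one, and $F(1,\dots,1)=1$;
\item[(iii)] either $\Gamma=\Gamma_+$, or $F$ extends continuously by zero to
$\partial\Gamma$.
\end{itemize}
\end{assump}

For $n=2$ and $\Gamma=\Gamma_+$ this is, up to normalization, the assumption of Li, Wang
and Wei \cite{LWW}. They proved that for $\alpha\in(0,1]$ a strictly convex surface in
$\R^3$ or $\Hy^3$ stays smooth and strictly convex for all time, and converges after
rescaling. We extend their convergence theorems to all dimensions, all powers and all
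embedded initial data.

Singularities can occur in this generality, so we work with a \emph{weak solution}
$M_t$, $0<t<T$. It is the monotone limit, as $\eps\to0$, of the level set flows with
speed $(F+\eps)^{-\alpha}$; see \S\ref{sec:weak}. It coincides with the classical
embedded solution for as long as the latter exists.

\begin{thm}\label{thmE}
Let $N=\R^{n+1}$ and $\alpha>0$, and let $F$ satisfy Assumption \ref{ass}. There are
$R_*=C(n,\alpha,F)R$ and $t_*<T$ such that $M_t\subset B_{R_*}$ for $t\le t_*$, while
for $t_*<t<T$ the $M_t$ form a smooth, strictly convex solution of \eqref{flow}, given
by radial graphs $u(\cdot,t)$ over $\Sp^n$. The time $T$ is finite if and only if
$\alpha>1$. There is a solution $\rho$ of $\rho'=\rho^\alpha$, with $\rho(t)\to\infty$ as
$t\to T$, such that
\begin{equation}\label{estE}
\|u(\cdot,t)-\rho(t)\|_{C^m(\Sp^n)}\le C(m,n,\alpha,F)\,R
\qquad(m\ge0,\ t_*<t<T).
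\end{equation}
In particular, $\rho^{-1}M_t$ converges in $C^\infty$ to the unit sphere, exponentially
in the rescaled time $\log\rho$.
\end{thm}

\begin{thm}\label{thmH}
Let $N=\Hy^{n+1}$ and $\alpha>0$, and let $F$ satisfy Assumption \ref{ass}. Then
$T=\infty$. There are $R_*=R_*(n,\alpha,F,R)$ and $t_*<\infty$ such that
$M_t\subset B_{R_*}$ for $t\le t_*$, while for $t>t_*$ the $M_t$ form a smooth, strictly
convex solution of \eqref{flow}, given by radial graphs $u(\cdot,t)$. There is
$u_\infty\in C^\infty(\Sp^n)$ such that for all $m\ge0$ and large $t$,
\[
|\lambda_i-1|\le Ce^{-2t},\qquad
\|u(\cdot,t)-t-u_\infty\|_{C^m(\Sp^n)}\le C_me^{-2t}.
\]
\end{thm}

Thus a classical embedded solution which leaves $B_{R_*}$ never becomes singular before
reaching infinity, and it has the stated asymptotics. The limit in Theorem \ref{thmH}
need not be round \cite{HW,LWW}.

We next ask when the solution is classical from the start. For $n=2$ we have
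$\Gamma=\{\min\lambda_i+\gamma\max\lambda_i>0\}$ for some $\gamma\in[0,1]$. Put
$f(x)=F(x,1)$ for $-\gamma<x\le1$, and consider the boundary condition
\begin{equation}\label{star}
\limsup_{x\downarrow-\gamma}\ \frac{f^2f''}{(f')^2\,(f+|x|f')}\le0 .
\end{equation}
If $F$ vanishes on $\partial\Gamma$, then \eqref{star} holds whenever $F$ is
semialgebraic, or concave near $\partial\Gamma$, or $C^2$ up to
$\partial\Gamma\setminus\{0\}$ with nonzero gradient (Lemma \ref{lem:f}).

\begin{thm}\label{thmS}
Let $n=2$, and let $F$ satisfy Assumption \ref{ass}, vanish on $\partial\Gamma$ and
satisfy \eqref{star}. Let $M_0$ be strictly star-shaped about $o$, with principal
curvatures in $\Gamma$. Suppose that either $\Gamma=\Gamma_+$ and $\alpha>0$ is
arbitrary, or $\Gamma$ is arbitrary and $\alpha\le1$. Then \eqref{flow} has a smooth
solution with principal curvatures in $\Gamma$ on the whole interval $[0,T)$, and it
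converges as in Theorems \ref{thmE} and \ref{thmH}.
\end{thm}

\begin{thm}\label{thmC}
Let $\Gamma=\Gamma_+$ and $\kappa\in\{0,-1\}$. In each of the following cases there is a
smooth, strictly convex $M_0$ whose smooth, strictly convex solution of \eqref{flow}
ceases to exist in finite time while staying in a bounded set.
\begin{itemize}
\item[(i)] $n=2$, $\alpha>1$, and $F$ is any function satisfying Assumption \ref{ass}
with $F(0,1):=\lim_{x\downarrow0}F(x,1)>0$.
\item[(ii)] $n\ge3$, $\alpha>0$, and $F$ is the function
\begin{equation}\label{exF}
F(\lambda)=\frac{2n-n^{1/p}}
{2\sum_i\lambda_i^{-1}-\big(\sum_i\lambda_i^{-p}\big)^{1/p}},\qquad p=4n,
\end{equation}
which satisfies Assumption \ref{ass} and vanishes on $\partial\Gamma_+$. In this case
the largest principal curvature blows up.
\end{itemize}
\end{thm}

So the theorems of \cite{LWW} in $\R^3$ and $\Hy^3$ extend literally, for all $F$, to no
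other pair $(n,\alpha)$. Combining them with Theorems \ref{thmS} and \ref{thmC} gives a
classification.

\begin{cor}
Let $n=2$, $\Gamma=\Gamma_+$, and let $F$ be semialgebraic and satisfy Assumption
\ref{ass}. Every smooth, strictly convex surface in $\R^3$ (or in $\Hy^3$) stays smooth
and strictly convex until it reaches infinity if and only if $\alpha\le1$ or $F(0,1)=0$.
\end{cor}

The classical theory of \eqref{flow} in general dimension is due to Gerhardt
\cite{G90,G11,G14}, Urbas \cite{U90,U91} and Scheuer \cite{S1}; see also Wei \cite{Wei}.
It requires $F$ to be concave or inverse concave. For $\alpha>1$ in $\Hy^{n+1}$, Scheuer
\cite[Theorem 1.2]{S1} proved long time existence for strictly convex data when $F$ is
concave and vanishes on $\partial\Gamma_+$. His convergence results need either a
smallness condition on $M_0$ \cite{S1}, or a further condition on $F$ and an upper bound
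on $\alpha$ \cite{S2}. Theorem \ref{thmH} removes all of these restrictions on the
convergence. Kr\"oner and Scheuer \cite{KS} treated $\alpha>1$ for concave $F$ and
pinched data, and found the case $F=H$, $\kappa=0$ of Theorem \ref{thmC}(i). The
mechanisms behind both parts of Theorem \ref{thmC} come from the work of Andrews, McCoy
and Zheng \cite{AMZ} on contracting flows.

Chow and Gulliver \cite{CG} showed by Aleksandrov reflection that level set solutions of
general expanding flows in $\R^{n+1}$ become round in the Lipschitz sense. Eventual
smoothness of the weak inverse mean curvature flow was proved by Huisken and Ilmanen
\cite{HI} in $\R^{n+1}$ and by Harvie \cite{Ha} in $\Hy^{n+1}$. Bourni, Espinar and Mishra
\cite{BEM} recently developed the reflection method in $\Hy^{n+1}$, and extended Harvie's
result to a class of inverse curvature flows. The reflection estimates in
\S\ref{sec:weak} follow the idea of \cite{CG} and parallel those of \cite{BEM}.

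The new step is to pass from these estimates to smoothness without any global curvature
estimate. We show that at large distance the flow is uniformly close to an expanding
sphere on its natural parabolic scale. The small perturbation theorem of Savin \cite{Sa},
in Yu Wang's parabolic form \cite{Wa}, then takes the place of the Evans--Krylov theorem.
Theorem \ref{thmS} rests on a separate curvature estimate. Like the pinching estimates
of Andrews \cite{A10} and of \cite{LWW}, it uses the special form of the gradient terms
in dimension two.

We do not know whether \eqref{star} can be dropped from Theorem \ref{thmS}; it plays no
role in the other theorems. The flow in $\Sp^3$, also studied in \cite{LWW}, is not
treated here.

\section{Notations and preliminaries}

We extend $F$ to a continuous, nondecreasing, symmetric, homogeneous function
$\R^n\to[0,\infty)$. If $F$ vanishes on $\partial\Gamma$, we extend by zero. If
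$\Gamma=\Gamma_+$, we put
$F(\lambda)=\inf_{\delta>0}F(\lambda_1^++\delta,\dots,\lambda_n^++\delta)$. This is upper
semicontinuous as an infimum of continuous functions. It is lower semicontinuous because
$\mu_i^+\ge(1-\delta)\lambda_i^+$ for all $i$ when $\mu$ is close to $\lambda$.

\subsection{Graphical representation}
The metric of $N$ is $\bar g=dr^2+s(r)^2g_{\Sp^n}$, with $s=r$ or $s=\sinh r$. The radial
graph of $u:\Sp^n\to(0,\infty)$ has Weingarten map
\begin{equation}\label{Wein}
\frac1v\left[\frac{s'}{s}I-\Big(I-\frac{Du\otimes Du}{s^2v^2}\Big)
\Big(\frac{D^2u}{s^2}-\frac{s'\,Du\otimes Du}{s^3}\Big)\right],
\qquad v=\sqrt{1+\frac{|Du|^2}{s^2}},
\end{equation}
where $s=s(u)$ and the derivatives are taken on $\Sp^n$. For graphs, \eqref{flow} reads
$u_t=vF^{-\alpha}$.

\subsection{Evolution equations}
Along a smooth solution put $S=F^{-\alpha}$ and $\Phi'=\alpha F^{-\alpha-1}$, and
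\[
a^{ij}=\Phi'\dot F^{ij},\quad \Box=\partial_t-a^{ij}\nabla_i\nabla_j,\quad
P=a^{ij}h_i^kh_{kj},\quad \Theta=a^{ij}g_{ij}.
\]
Let $\chi=\bar g(s\partial_r,\nu)$ and $V=\int_0^rs$, so that $s'=1-\kappa V$. Then
\begin{align}
\Box S&=(P+\kappa\Theta)S,\qquad \Box\chi=P\chi+(1-\alpha)Ss',\qquad
\Box V=(1+\alpha)S\chi-s'\Theta,\label{ev1}\\
\Box h_i^j&=\Phi'\ddot F(\nabla_ih,\nabla^jh)-(1+\alpha)\frac{\Phi'}F\nabla_iF\nabla^jF
+(P-\kappa\Theta)h_i^j\label{ev2}\\
&\qquad-(1+\alpha)Sh_i^kh_k^j+\kappa(\alpha-1)S\delta_i^j.\nonumber
\end{align}
The equation for $V$ follows from $\bar\nabla^2V=s'\bar g$, and the others are in
\cite[\S2]{LWW}.

\subsection{Small perturbation solutions}
\begin{thm}[{\cite[Theorem 1.1]{Wa}}]\label{Wang}
Let $Q'\Subset Q$ be open cylinders in $\R^n\times\R$. Let $G(A,p,z,y,\tau)$ be continuous
and nondecreasing in the symmetric matrix $A$, with $G(0,0,0,y,\tau)=0$. Suppose that for
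$|A|,|p|,|z|<\delta_0$ it is uniformly elliptic and smooth, with bounded derivatives of
every order. Then there is $\mu>0$ such that every viscosity solution of
$z_\tau=G(D^2z,Dz,z,y,\tau)$ in $Q$ with $|z|\le\mu$ is smooth in $Q'$, and
\[
\|z\|_{C^m(Q')}\le C_m\sup_Q|z|\qquad(m\ge0).
\]
The constants depend only on $n$, the cylinders, $\delta_0$, and the ellipticity and
derivative bounds.
\end{thm}

Wang's theorem gives an interior $C^{2,\beta}$ bound, and says that the $2$-jet of $z$
stays in the region where $G$ is smooth. The form above follows from Schauder theory,
since $G(0,0,0,y,\tau)=0$ makes $z$ a solution of a homogeneous linear equation.

\section{Weak solutions and reflection}\label{sec:weak}

If $\psi$ is a smooth function on $N$ with $D\psi\ne0$, let $\lambda[\psi]$ be the
principal curvatures of its level sets. These are the eigenvalues of $D^2\psi/|D\psi|$
on $D\psi^\perp$. For $0<\eps\le1$, the arrival time of the flow with speed
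$(F+\eps)^{-\alpha}$ solves
\begin{equation}\label{Eeps}
|Dw|=\big(F(\lambda[w])+\eps\big)^\alpha .
\end{equation}
An upper semicontinuous function is a \emph{subsolution} if
$|D\psi|\le(F(\lambda[\psi])+\eps)^\alpha$ wherever a smooth $\psi$ touches it from above
with $D\psi\neq0$. A lower semicontinuous function is a \emph{supersolution} if, wherever
a smooth $\psi$ touches it from below, $D\psi\ne0$ and the opposite inequality holds. All
functions are assumed locally bounded.

\begin{lem}\label{comp}
Let $U\subset N$ be open. Let $w_1$ be a subsolution and $w_2\ge0$ a supersolution in $U$,
both semicontinuous up to $\partial U$. If $w_1\le w_2$ on $\partial U$ and $w_2\to\infty$
at infinity, then $w_1\le w_2$ in $U$.
\end{lem}

\begin{proof}
Suppose that $w_1(x_0)>w_2(x_0)$. Since the sublevel sets of $w_2$ are compact, we can
choose $\delta>0$ and a smooth function $\eta$, with $\eta'\ge1+\delta$ and $\eta(t)>t$ for
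$t\ge0$, such that $w_3=\eta(w_2)$ exceeds $w_1$ outside a compact set and
$w_3(x_0)<w_1(x_0)$. Then $w_3$ is a supersolution of
$|Dw|=(1+\delta)(F+\eps)^\alpha$. The set $\{w_1\ge w_3\}$ is compact, and lies in an open
set $U'\Subset U$.

Let $\mathsf G$ be a Lie group of isometries acting simply transitively on $N$: the
translations of $\R^{n+1}$, or the horizontal translations and dilations of the upper
half-space. Fix a smooth $\omega\ge0$ on $\mathsf G$ vanishing only at the identity. On
$\overline{U'}$ put
\[
w_1^j(x)=\sup_g\{w_1(gx)-j\omega(g)\},\qquad w_3^j(x)=\inf_g\{w_3(gx)+j\omega(g)\},
\]
where $g$ ranges over a small compact neighbourhood of the identity. For large $j$ the
extrema are attained in its interior. The equation is invariant under isometries, so
$w_1^j$ and $w_3^j$ satisfy the same viscosity inequalities as $w_1$ and $w_3$. Since $g$
is a smooth function of $(x,gx)$, the functions $w_1^j$ and $-w_3^j$ are locally
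semiconvex. Moreover $w_1^j-w_3^j\downarrow w_1-w_3$. Hence for some large $j$ the
difference $w_1^j-w_3^j$ has a positive maximum at a point $\hat x\in U'$.

By the theorems of Aleksandrov and Jensen \cite[Theorem A.2, Lemma A.3]{CIL}, there are
points $x_k\to\hat x$ at which both functions are twice differentiable, with
$D(w_1^j-w_3^j)\to0$ and $D^2(w_1^j-w_3^j)\le o(1)$. By semiconvexity both gradients and
both Hessians are bounded at these points, and $|Dw_3^j|\ge\eps^\alpha$. Along a
subsequence we obtain a common limiting gradient $p\ne0$, and limiting curvatures
$\lambda^{(1)}\le\lambda^{(3)}$, such that
\[
(1+\delta)\big(F(\lambda^{(3)})+\eps\big)^\alpha\le|p|
\le\big(F(\lambda^{(1)})+\eps\big)^\alpha .
\]
This contradicts the monotonicity of $F$.
\end{proof}

\begin{prop}\label{exist}
There is a unique continuous solution $w_\eps\ge0$ of \eqref{Eeps} in
$N\setminus\Omega_0$ which vanishes on $\Omega_0$ and tends to infinity at infinity. The
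$w_\eps$ are locally Lipschitz, uniformly in $\eps$, and decrease as $\eps\downarrow0$ to
a function $w$. On the region swept out by a classical embedded solution of \eqref{flow},
$w$ is the arrival time of that solution.
\end{prop}

\begin{proof}
Let $d$ be the distance from $\Omega_0$. Then $\eps^\alpha d$ is a subsolution. The domain
$\Omega_0$ is a union of closed balls of some fixed radius $r_0$, so outside $\Omega_0$
the function $d$ is the minimum of the distances from these balls. Hence $C_0d$ is a
supersolution for $C_0=(1+s'(r_0)/s(r_0))^\alpha$.

Perron's method \cite[\S4]{CIL} applies, because a test function which violates the
supersolution condition at a point is a subsolution nearby. It gives a function between
these two barriers whose upper and lower envelopes are a sub- and a supersolution.
Lemma \ref{comp} then gives continuity, uniqueness and monotonicity in $\eps$.

Note that $w_\eps$ is a subsolution on all of $N$, since a test function touching it from
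above on $\Omega_0$ has zero gradient there. For any isometry $g$, Lemma \ref{comp} gives
\[
w_\eps(gx)\le w_\eps(x)+\max_{\Omega_0}w_\eps\circ g
\le w_\eps(x)+C_0\max_{p\in\Omega_0}\operatorname{dist}(gp,p).
\]
This implies the uniform local Lipschitz bound.

Let $w_c$ be the arrival time of a classical embedded solution on $[0,t_1]$, and let
$\eta$ be smooth with $\eta(0)=0$. If $0\le\eta'\le1$ and $\eta$ is constant near $t_1$,
then $\eta(w_c)$, extended by that constant, is a subsolution. Hence
$\eta(w_c)\le w_\eps$. If instead $\eta'\ge1+\delta$ and $\eta(t)\to\infty$ as
$t\uparrow t_1$, then $\eta(w_c)$ is a smooth strict supersolution on $\{0<w_c<t_1\}$ for
small $\eps$. So $w_\eps-\eta(w_c)$ has no positive maximum there. Letting $\eps\to0$ and
then $\eta(t)\to t$ in both inequalities, we get $w=w_c$ on $\{w_c<t_1\}$ and $w\ge t_1$
elsewhere.
\end{proof}

The \emph{weak solution} of \eqref{flow} is $M_t=\partial\{w<t\}$, for $0<t<T:=\sup w$.

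Write $y\prec x$ if $\operatorname{dist}(y,p)<\operatorname{dist}(x,p)$ for all
$p\in\bar B_R$. This is an open condition. It holds if $r(y)+2R<r(x)$. It also holds if
$x$ and $y$ lie on one ray from $o$ and $R<r(y)<r(x)$.

\begin{lem}\label{refl}
If $y\prec x$, then $w_\eps(y)\le w_\eps(x)$, with strict inequality if $x\notin\bar B_R$.
\end{lem}

\begin{proof}
The open half-space $U$ of points closer to $x$ than to $y$ is disjoint from $\Omega_0$.
Let $\mathcal R$ be the reflection in $\partial U$. Lemma \ref{comp} gives
$w_\eps\circ\mathcal R\le w_\eps$ in $U$, and so $w_\eps(y)\le w_\eps(x)$. If equality
holds and $x\notin\bar B_R$, then $w_\eps$ is constant on the open set
$\{z:y\prec z\prec x\}$. This set contains points of the segment $ox$ close to $x$. But a
supersolution is nowhere locally constant.
\end{proof}

Fix a point $(r_1,\theta_1)$ with $r_1>3R+1$, and let $t_1=w_\eps(r_1,\theta_1)$. By Lemma
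\ref{refl}, the level sets $\{w_\eps=t\}$ with $t\ge t_1$ are the radial graphs of a
continuous function $u_\eps(\theta,t)>R+1$, which is increasing in $t$.

\begin{lem}\label{graph}
The function $u_\eps$ is a viscosity solution of
\begin{equation}\label{ueps}
u_t=v\,(F+\eps)^{-\alpha},
\end{equation}
and $\operatorname{osc}u_\eps(\cdot,t)\le2R$. If $\kappa=-1$, then $u_\eps(\cdot,t)$ is
Lipschitz with a constant $C(R)$.
\end{lem}

\begin{proof}
Since $w_\eps$ is locally Lipschitz, a test function $\varphi$ touching $u_\eps$ has
$\varphi_t>0$ at the point of contact. Define $\psi$ near this point by
$\varphi(\theta,\psi(r,\theta))=r$. Then $\psi$ touches $w_\eps$ from the opposite side,
and $|D\psi|=v/\varphi_t$. This proves the first claim.

By Lemma \ref{refl}, two points $x=(r,\theta)$ and $y=(r',\theta')$ of one level set, with
$r>r'$, do not satisfy $y\prec x$. Hence $r-r'\le2R$, and
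$\operatorname{dist}(x,p)\le\operatorname{dist}(y,p)$ for some $p\in\bar B_R$. For
$\kappa=-1$ the hyperbolic law of cosines gives
\[
\cosh r-\cosh r'\le\tanh R\,\big(\sinh r-\sinh r'+\sinh r'\,|\theta-\theta'|\big).
\]
Equivalently, $\cosh(r-R)-\cosh(r'-R)\le\sinh R\sinh r'\,|\theta-\theta'|$. The left side
is at least $(r-r')\sinh(r'-R)$, and $r'>R+1$. The Lipschitz bound follows.
\end{proof}

\section{Estimates at large distance}

\begin{prop}\label{reg}
There are $R_*$ and $t_*<T$, as in Theorems \ref{thmE} and \ref{thmH}, such that
$M_t\subset B_{R_*}$ for $t\le t_*$, and such that for $t_*<t<T$ the $M_t$ are smooth,
strictly convex radial graphs $u(\cdot,t)$ solving \eqref{flow}. Moreover
$\min u(\cdot,t)\to\infty$ as $t\to T$, $\operatorname{osc}u(\cdot,t)\le2R$, and for
$m\ge1$,
\begin{equation}\label{der}
|D^mu|\le C_mR\quad(\kappa=0),\qquad |D^mu|\le C_me^{(m-1)u}\quad(\kappa=-1).
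\end{equation}
The constants depend on $m,n,\alpha,F$, and for $\kappa=-1$ also on $R$.
\end{prop}

\begin{proof}
Take $(r_1,\theta_1)$ and $t_1$ as above, and let $\eps\le1/s(r_1)$. Put
\[
(\ell,\delta)=(r_1,R/r_1)\quad\text{if }\kappa=0,\qquad
(\ell,\delta)=(1,e^{-r_1})\quad\text{if }\kappa=-1 .
\]
We assume that $\delta$ is small. Let $\rho_\eps(t)$ be the solution of \eqref{ueps} which
is independent of $\theta$ and has $\rho_\eps(t_1)=r_1$. Define new variables $(y,\tau)$
and a new unknown $z$ by
\[
\theta=\exp_{\theta_1}\frac{\ell y}{s(r_1)},\qquad \rho_\eps(t)=r_1+\ell\tau,\qquad
u_\eps=\rho_\eps+\ell z,
\]
on the cylinder $Q=\{|y|<1,\ 0<\tau<3\}$.

\emph{Step 1: $|z|\le C\delta$ on $Q$.} For $\kappa=0$, the function $u_\eps$ lies between
the spherical solutions of \eqref{ueps} which start from $r_1\pm2R$ at time $t_1$. After
rescaling space and time, their radii and $\rho_\eps$ solve
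$\tilde\rho'=(1/\tilde\rho+\eps r_1)^{-\alpha}$, with initial values $1\pm2\delta$ and $1$.
Since $\eps r_1\le1$, the claim follows from Gronwall's inequality.

For $\kappa=-1$ the oscillation of $u_\eps$ is not small, so spheres do not suffice. We
mollify the Lipschitz function $u_\eps(\cdot,t_1)$ at scale $\delta$. This gives
$\phi\in C^\infty(\Sp^n)$ with
\[
|\phi-u_\eps(\cdot,t_1)|\le C\delta,\qquad|D\phi|\le C,\qquad|D^2\phi|\le C/\delta .
\]
By \eqref{Wein}, the graph of $\phi+c$ has $v=1+O(\delta^2)$ and $\lambda_i=1+O(\delta)$,
uniformly for $c\ge-1$. Also $\eps=O(\delta)$. So for a suitable constant $C'$ the
functions
\[
\phi\pm C'\delta+(1\pm C'\delta)(t-t_1)
\]
are a strict supersolution and a strict subsolution of \eqref{ueps} on all of $\Sp^n$, and
they enclose $u_\eps$. On $Q$ we have $\phi=r_1+O(\delta)$ and
$\rho_\eps=r_1+t-t_1+O(\delta)$. The claim follows.

\emph{Step 2: regularity of $z$.} In the viscosity sense,
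\[
z_\tau=v\left(\frac{\ell s'(\rho_\eps)/s(\rho_\eps)+\ell\eps}
{F(\ell\lambda)+\ell\eps}\right)^{\alpha}-1=:G(D^2z,Dz,z,y,\tau).
\]
Here $\ell\lambda$ are the principal curvatures of the graph of $\tau+z$ in the metric
$\ell^{-2}\bar g$, written in the coordinates $((r-r_1)/\ell,y)$. This metric is
nondegenerate and bounded in every $C^m$, uniformly in $r_1$. When the $2$-jet of $z$
vanishes, $G=0$ and $\ell\lambda$ lies in a fixed compact subset of the positive diagonal,
near which $F$ is smooth and $F_i>0$. Since $\ell\eps\le1$, the function $G$ satisfies the
hypotheses of Theorem \ref{Wang} uniformly in $r_1$, $\theta_1$ and $\eps$. Therefore, once
$\delta$ is small enough,
\begin{equation}\label{zest}
\|z\|_{C^m(Q')}\le C_m\delta,\qquad Q'=\{|y|<\tfrac12,\ \tfrac12<\tau<\tfrac52\}.
\end{equation}

\emph{Step 3: the limit $\eps\to0$.} Near the point $(r_1+\ell,\theta_1)$ we have
$w_\eps=t(\tau)$, where $\tau+z(y,\tau)=(r-r_1)/\ell$ and
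$dt/d\tau=\ell(s'/s+\eps)^\alpha$. By \eqref{zest} and the implicit function theorem, all
derivatives of $w_\eps$ are bounded and $\partial_rw_\eps\ge c>0$ on a neighbourhood of
this point. The neighbourhood and the bounds are independent of $\eps$. So $w$ is smooth
there, $\partial_rw>0$, and $|Dw|=F^\alpha$. By \eqref{zest} its level sets are strictly
convex, and their graph functions satisfy $|D^mu|\le C_m\ell\delta\,(s(r_1)/\ell)^m$. This
is \eqref{der}. These conclusions hold at every point outside a ball $B_{R_1}$ with
$R_1>R$, and $R_1=C(n,\alpha,F)R$ if $\kappa=0$.

By Lemma \ref{refl}, $w(y)\le w(x)$ whenever $r(y)+2R<r(x)$. Hence $w$ increases to $T$
along every ray, strictly so outside $B_{R_1}$. The remaining claims follow with
$t_*=\max_{\bar B_{R_1}}w$ and $R_*=R_1+3R$.
\end{proof}

\section{Flow in Euclidean space}

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $I(r)=\int_1^r\varrho^{-\alpha}d\varrho$. For $t>t_*$ we have $u_t\le u^\alpha$ at a
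spatial maximum of $u$, and $u_t\ge u^\alpha$ at a spatial minimum. So $I(\max u)-t$ is
nonincreasing and $I(\min u)-t$ is nondecreasing. Hence there is a constant $c$ such that
\[
I(\min u)\le t+c\le I(\max u)\qquad(t_*<t<T).
\]
Define $\rho$ by $I(\rho(t))=t+c$. Then $\rho'=\rho^\alpha$ and
$\min u\le\rho\le\max u$, so \eqref{estE} follows from Proposition \ref{reg}. Finally,
$\rho\to\infty$ as $t\to T$, so $T+c=I(\infty)$. This is finite exactly when $\alpha>1$.
\end{proof}

\section{Flow in hyperbolic space}

\begin{proof}[Proof of Theorem \ref{thmH}]
By \eqref{Wein}, the flow has the form
\begin{equation}\label{xi}
u_t=\mathcal G(\xi),\qquad \xi=e^{-2u}\big(1,\ Du\otimes Du,\ D^2u\big).
\end{equation}
Here $\mathcal G$ is smooth near $0$, rotation invariant and nondecreasing in the last
argument, and $\mathcal G(0)=1$. By \eqref{der}, $|\xi|\le Ce^{-u}$. Since
$\min u\to\infty$, it follows that $T=\infty$, that $u-t$ is bounded, and that
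$|\xi|\le Ce^{-t}$.

It remains to remove the exponential growth in \eqref{der}. Put
\[
\Lambda_m(t)=1+\|u(\cdot,t)-t\|_{C^m(\Sp^n)},\qquad
\sigma_m=\limsup_{t\to\infty}\frac{\log\Lambda_m(t)}t .
\]
Then $\sigma_0=\sigma_1=0$ and $0\le\sigma_m\le m$. The interpolation inequality
$\Lambda_m^2\le C\Lambda_{m-1}\Lambda_{m+1}$ shows that $\sigma_m$ is convex in $m$. A convex
sequence with $\sigma_m\le m$ satisfies $\sigma_{m+1}-\sigma_m\le1$ for every $m$.

Suppose that $\sigma_{m-1}=0$ for some $m\ge2$. Then $\sigma_m\le1$ and $\sigma_{m+1}\le2$.
Let $K_1,\dots,K_m$ be Killing fields of $\Sp^n$, and let $\zeta=K_1\cdots K_mu$. Lie
derivatives along these fields commute with $D$. Differentiating \eqref{xi}, we obtain
\[
\zeta_t=b^{ij}D_iD_j\zeta+E,\qquad(b^{ij})\ge0 .
\]
The error $E$ is bounded by a polynomial in
\[
\Lambda_{m-1},\qquad e^{-t}\Lambda_m,\qquad e^{-2t}\Lambda_{m+1}.
\]
Indeed, a derivative of $\xi$ of order less than $m$ is a sum of terms
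$e^{-2u}$, $e^{-2u}DK_Iu\otimes DK_Ju$ or $e^{-2u}D^2K_Iu$, each multiplied by factors
$K_Lu$, where $|I|,|J|,|L|\le m-1$. In the derivative of order $m$ the only further terms
are the principal term $e^{-2u}D^2\zeta$, the term $-2\zeta\xi$, and terms
$e^{-2u}Du\otimes D\zeta$.

Thus $|E|\le e^{o(t)}$, and the maximum principle gives $|\zeta|\le e^{o(t)}$. Since the
Killing fields span the tangent spaces, $\sigma_m=0$. By induction, $\sigma_m=0$ for all $m$.

Now $\|u_t-1\|_{C^m}\le e^{-2t+o(t)}$ by \eqref{xi}. This is integrable, so every
$\Lambda_m$ is bounded. Consequently $\|\xi\|_{C^m}+\|u_t-1\|_{C^m}\le C_me^{-2t}$.
Integration in time gives $u_\infty$ and the rate of convergence, and \eqref{Wein} gives
$|\lambda_i-1|\le C|\xi|\le Ce^{-2t}$.
\end{proof}

\section{Classical solutions for surfaces}

In this section $n=2$ and $F$ vanishes on $\partial\Gamma$. With $x=\lambda_1/\lambda_2$ we
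have
\[
F=\lambda_2f(x),\qquad F_1=f'>0,\qquad F_2=f-xf'>0,\qquad f(x)\to0
\text{ as }x\downarrow-\gamma .
\]

\begin{lem}\label{lem:f}
\begin{itemize}
\item[(1)] Condition \eqref{star} holds if $F$ is semialgebraic, or concave near
$\partial\Gamma$, or $C^2$ up to $\partial\Gamma\setminus\{0\}$ with nonzero gradient.
\item[(2)] If \eqref{star} holds, then $F^{-1}\sum_iF_i(1+\lambda_i^2)\to\infty$ as $F\to0$,
uniformly on $\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(1) In the last two cases $\limsup ff''/(f')^2\le0$, which implies \eqref{star}. Let $F$ be
semialgebraic. If $\gamma=0$, then near $0$ either $f''<0$ or $f''\ge0$. The second
alternative would give $xf'\ge f$, contrary to $F_2>0$. If $\gamma>0$, let $g$ be the
inverse function of $f$. The semialgebraic function $y^2g''(y)=-f^2f''/(f')^3$ has a limit
in $[-\infty,\infty]$ as $y\to0$. The limit is zero because $g$ is bounded. This gives
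\eqref{star}.

(2) We first show that $q=f/f'\to0$ as $x\downarrow-\gamma$. Let $0<\eta<1/4$. By
\eqref{star}, near $-\gamma$ we have
\[
q'=1-ff''/(f')^2\ge1-\eta(1+1/q),
\]
which is positive wherever $q\ge4\eta$. If $q\ge4\eta$ along a sequence tending to
$-\gamma$, then $q\ge4\eta$ on a whole interval $(-\gamma,x_0)$. But then $\log f$ is
bounded there, which is false. So $q\to0$.

Now suppose that $F\to0$ and $\sum F_i(1+\lambda_i^2)\le KF$ along some sequence. From
$F=\sum F_i\lambda_i\le KF\lambda_2$ we get $\lambda_2\ge1/K$. Hence $f\to0$, $x\to-\gamma$
and $q\to0$. If $\gamma>0$, this contradicts $KF\ge2F_1|\lambda_1|=2|x|F/q$. If $\gamma=0$,
then $\lambda_1\le F\to0$, so eventually $F_1\lambda_1\le F/2\le F_2\lambda_2$. It follows
that $\lambda_2\le2K$ and $1/q=\lambda_2F_1/F\le2K^2$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
Let $[0,t_1)$ be the maximal interval on which $u_t=vF^{-\alpha}$ has a smooth solution
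with $\lambda\in\Gamma$. If $u$ is unbounded, then $t_1=T$ by Propositions \ref{exist} and
\ref{reg}, and we are done. Suppose that $u$ is bounded. Then $t_1<\infty$, by comparison
with an inner sphere. We derive estimates on $[0,t_1)$ which contradict maximality.

\emph{Step 1: the support function.} If $\alpha\le1$, then $\min\chi$ is nondecreasing by
\eqref{ev1}. If $\Gamma=\Gamma_+$, then $\nabla_i\chi=s\,h_i^k\nabla_kr$ shows that
$\nabla r=0$ at a minimum of $\chi$, so $\chi=s(u)$ there. In both cases $\chi\ge2c$ for a
constant $c>0$. In particular, $v$ is bounded.

\emph{Step 2: the speed.} Choose $\delta>0$ so small that
$\psi=\chi-\delta(1+V)\ge\delta$. By \eqref{ev1} and $\kappa\le0$,
\[
\Box\psi-(P+\kappa\Theta)\psi\ge\delta(P+\Theta)-CS
=S\Big(\frac{\alpha\delta}F\sum_iF_i(1+\lambda_i^2)-C\Big).
\]
By Lemma \ref{lem:f} this is positive wherever $S$ is large. Since
$\Box S=(P+\kappa\Theta)S$, the maximum principle bounds $S/\psi$ from above. At a spatial
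minimum of $S/s'$, the equations \eqref{ev1} give
\[
\partial_t\log(S/s')\ge P+\kappa(1+\alpha)S\chi/s'\ge-C .
\]
Hence $C^{-1}\le F\le C$ on $[0,t_1)$.

\emph{Step 3: the curvature.} Consider
\[
W=\log\lambda_2-\tfrac12\log S-\tfrac12\log(\chi-c)+2V
\]
at a spatial maximum where $\lambda_2$ is large. There $f=F/\lambda_2$ is small, so $x$ is
close to $-\gamma$. In particular $\lambda_2$ is a simple eigenvalue, and is smooth near the
point. In a principal frame,
\[
\Box\lambda_2=\Box h_2^2-\frac2{\lambda_2-\lambda_1}\sum_ka^{kk}(\nabla_kh_{12})^2,
\]
\[
\ddot F(\nabla_2h,\nabla_2h)=\lambda_2f''(\nabla_2x)^2
+2\,\frac{F_2-F_1}{\lambda_2-\lambda_1}(\nabla_2h_{12})^2 .
\]
By the Codazzi equation, $\nabla_2h_{12}=\nabla_1\lambda_2$. The terms containing this
quantity therefore contribute
\[
\Big(1-\frac{2\lambda_2}{\lambda_2-\lambda_1}\Big)a^{11}(\nabla_1\log\lambda_2)^2
\]
to $\Box\log\lambda_2$. This is nonpositive, because $\lambda_1+\lambda_2>0$. Using
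\eqref{ev2} and $\nabla x=(f/f')\nabla\log(F/\lambda_2)$, we find
\begin{align*}
\Box\log\lambda_2\le{}&a^{22}(\nabla_2\log\lambda_2)^2
+\Phi'\frac{f^2f''}{(f')^2}\Big(\nabla_2\log\frac F{\lambda_2}\Big)^2
-(1+\alpha)\Phi'f(\nabla_2\log F)^2\\
&+P-\kappa\Theta-(1+\alpha)S\lambda_2+C .
\end{align*}

Put $A=\nabla_2\log S$, $B=\nabla_2\log(\chi-c)$ and $E=2\nabla_2V$. Then $|B|\le C\lambda_2$,
$|E|\le C$ and $\nabla_2\log F=-A/\alpha$. At the maximum point,
$\nabla_2\log\lambda_2=\frac12(A+B)-E$. We now add the equations \eqref{ev1}. The total
coefficient of $\Theta$ is $-\frac32\kappa-2s'<0$, and that of $P$ is
$-c/(2(\chi-c))\le-c_1<0$. Since $P\ge a^{22}\lambda_2^2$ and
$\alpha S\lambda_2=\Phi'f\lambda_2^2$, we obtain
\begin{align*}
\Box W\le{}&a^{22}\Big[\big(\tfrac12(A+B)-E\big)^2-\tfrac12(A^2+B^2)-c_1\lambda_2^2\Big]\\
&+C\Phi'\Big(\frac{f^2f''}{(f')^2}\Big)^+(A^2+\lambda_2^2)
-c_2\Phi'f\,(A^2+\lambda_2^2)+C .
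\end{align*}
The square bracket is at most $-\frac18(A-B)^2+C\lambda_2-c_1\lambda_2^2$. For large
$\lambda_2$ this is at most $-c_3(A^2+\lambda_2^2)$. The last constant $C$ is absorbed by
$\Phi'f\lambda_2^2=\alpha S\lambda_2$. Also $a^{22}=\Phi'F_2$ and
$F_2+f\ge\frac12(f+|x|f')$. Therefore
\[
\Box W\le\Phi'(A^2+\lambda_2^2)
\Big[C\Big(\frac{f^2f''}{(f')^2}\Big)^+-c_4\big(f+|x|f'\big)\Big].
\]
By \eqref{star} this is negative when $\lambda_2$ is large. So $W$ and $\lambda_2$ are
bounded from above.

Since $|\lambda_1|\le\lambda_2\le C$ and $F\ge C^{-1}$, the principal curvatures stay in a
compact subset of $\Gamma$. Thus the scalar equation is uniformly parabolic, and $u$, $Du$,
$D^2u$ and $u_t$ are bounded. In two space variables these facts imply a $C^{2,\beta}$
estimate with no concavity assumption, by Andrews \cite[Theorem 5]{A04}. Schauder estimates
and short time existence then extend the solution past $t_1$, a contradiction.
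\end{proof}

\section{Proof of Theorem \ref{thmC}}

We treat both ambient spaces at once. Let $\bar g_k$ be the projective (Klein) metric of
curvature $-k^2$ on $\{k|X|<1\}\subset\R^{n+1}$, so that $\bar g_0$ is Euclidean. The second
fundamental form and the normal speed of a moving hypersurface with respect to $\bar g_k$
are the Euclidean ones multiplied by
\[
\big((1-k^2|X|^2)(1-k^2\langle X,\nu\rangle^2)\big)^{-1/2},
\]
where $\nu$ is the Euclidean normal. Hence convexity does not depend on $k$. On bounded
sets, the principal curvatures of a convex hypersurface differ from the Euclidean ones by
factors $1+O(k^2)$. By scaling, it suffices to find examples for $k=0$ and for some $k>0$.

\subsection{Surfaces}
Let $b=F(0,1)>0$, and let $K$ be the solid cone $\{(X',z)\in\R^2\times\R:|X'|\le z\le6\}$.
Choose smooth, strictly convex bodies of revolution $K_j\to K$ which contain $K$ in their
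interiors. We evolve $\partial K_j$ in the metric $\bar g_{k_j}$, where $k_j=0$ for all $j$
if $\kappa=0$, and $0<k_j\to0$ if $\kappa=-1$. Suppose that each of these solutions stays
smooth and strictly convex for as long as it is bounded.

We compare with spheres enclosing $K$ which expand at twice their Euclidean speed. This
shows that for large $j$ the solutions exist on a common time interval, and that they
converge to $\partial K$ as $j\to\infty$ and $t\to0$. They are surfaces of revolution
$|X'|=\varrho_j(z,t)$, with $\varrho_j>z$ on $[1,5]$ and $\varrho_j$ concave in $z$. By
concavity, $\varrho_j\to z$ and $\partial_z\varrho_j\to1$ uniformly on $[1,5]$ as
$j\to\infty$ and $t\to0$. Moreover, $\varrho=\varrho_j$ satisfies
\begin{equation}\label{rot}
\varrho_t=(1+O(k_j^2))\,v\,F\Big(-\frac{\varrho_{zz}}{v^3},\frac1{\varrho v}\Big)^{-\alpha},
\qquad v=\sqrt{1+\varrho_z^2}.
\end{equation}
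Put $g(z)=\sqrt2\,(\sqrt2z/b)^\alpha$ and fix $\eta>0$. Since $F(\mu_1,\mu_2)\ge b\mu_2$ on
$\Gamma_+$, for large $j$ and small $t$ we have
\[
\varrho_j(3,t)\le\varrho_j(3,0)+t\,(g(3)+\eta).
\]

For a lower bound at $z_0\in\{2,4\}$, we use the barrier
\[
z+t\,(g(z)-\eta)-\delta(z-z_0)^2\qquad\text{on }|z-z_0|\le1,\quad0\le t\le\delta/g(5).
\]
It lies below $\varrho_j$ on the parabolic boundary. At a first point of contact we would
have $\varrho_t\le g-\eta$, $\varrho=z+O(\delta)$, $\varrho_z=1+O(\delta)$ and
$0<-\varrho_{zz}\le2\delta$. For small $\delta$ and large $j$ this contradicts \eqref{rot},
because $F$ is continuous on $\overline{\Gamma}_+$. Hence
$\varrho_j(z_0,t)\ge z_0+t(g(z_0)-\eta)$.

By concavity, $\varrho_j(2,t)+\varrho_j(4,t)\le2\varrho_j(3,t)$. Fixing a small $t>0$ and
letting $j\to\infty$, we obtain $g(2)+g(4)\le2g(3)+4\eta$. Since $\alpha>1$, the function $g$
is strictly convex, so this is false for small $\eta$. This proves (i).

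\subsection{Higher dimensions}
For \eqref{exF} we have $F(\lambda)=1/F_*(\lambda_1^{-1},\dots,\lambda_n^{-1})$, where
\[
F_*(r)=c\Big(2\sum_ir_i-\Big(\sum_ir_i^p\Big)^{1/p}\Big),\qquad c=(2n-n^{1/p})^{-1}.
\]
This function is smooth for $r\ne0$, with $\partial F_*/\partial r_i\ge c$. On
$\overline\Gamma_+$ it satisfies $F_*\ge c\sum r_i$. So $F$ satisfies Assumption \ref{ass}
and vanishes on $\partial\Gamma_+$. For the Euclidean support function $h$ on $\Sp^n$, the
flow with $k=0$ is
\begin{equation}\label{supp}
h_t=F_*(\mathfrak r[h])^\alpha,\qquad\mathfrak r[h]=D^2h+h\,g_{\Sp^n},
\end{equation}
where the eigenvalues of $\mathfrak r[h]$ are the principal radii of curvature. This
equation is smooth and strictly parabolic near any function $h_0$ for which
$\mathfrak r[h_0]$ is nonnegative and nowhere zero. The equation for $\bar g_k$ is a smooth
perturbation of it.

Near the north pole write $U(y)=m\,h((y,1)/m)$, where $y\in\R^n$ and $m=\sqrt{1+|y|^2}$. The
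eigenvalues of $\mathfrak r[h]$ are those of $m(I+y\otimes y)D^2U$. Let $h_1$ correspond,
near $y=0$, to the convex function
\[
U=\sum_{i\ge2}\frac{y_i^2}{2\ell_i},\qquad
\ell_2=1+Ly_1,\quad\ell_3=1-Ly_1,\quad\ell_i=1\ \ (i\ge4).
\]
On the $y_1$-axis its radii are $(0,m/\ell_2,\dots,m/\ell_n)$.

To extend $h_1$ to the sphere, choose a smooth, even, $2\pi$-periodic function $\beta$ which
is positive on $(0,\pi]$, vanishes to infinite order at $0$, and satisfies
$\int_0^\pi\beta\cos=0$. In terms of the polar angle $\vartheta$, put
\[
h_2(\vartheta)=\int_0^\vartheta\sin(\vartheta-\tau)\beta(\tau)\,d\tau .
\]
This function is even about both $0$ and $\pi$, so it is smooth on $\Sp^n$. It vanishes to
infinite order at the north pole. Its radii $\beta(\vartheta)$ and
$(\sin\vartheta)^{-1}\int_0^\vartheta\beta\cos$ are positive everywhere else. Let $\zeta$ be
a cutoff function equal to $1$ near the north pole and supported in the domain of $h_1$.
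Then $h_0=\zeta h_1+Ah_2$ has $\mathfrak r[h_0]$ nonnegative and nowhere zero, if the
constant $A$ is large.

Solve \eqref{supp} for a short time with initial value $h_0$. At $t=0$, along the
$y_1$-axis and to infinite order at $y=0$,
\[
U_t=m^{1+\alpha}q(Ly_1)^\alpha,\qquad
q(\tau)=F_*\Big(0,\frac1{1+\tau},\frac1{1-\tau},1,\dots,1\Big).
\]
The function $q$ is even and positive, and since $p=4n$,
\[
q''(0)=c\big(8-2(p+1)(n-1)^{1/p-1}\big)<0 .
\]
So at $y=0$, $t=0$ we have $U_{11}=0$ and, for large $L$,
\[
\partial_tU_{11}=(1+\alpha)q(0)^\alpha+\alpha q(0)^{\alpha-1}q''(0)L^2<0 .
\]
Hence $\mathfrak r[h]$ has a negative eigenvalue at some small time $t_0>0$.

By continuous dependence on the data and on $k$, for small $\delta>0$ and small $k\ge0$ the
solution starting from $h_0+\delta$ is also smooth on $[0,t_0]$, and has a negative radius at
time $t_0$. But $h_0+\delta$ is the support function of a smooth, strictly convex
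hypersurface. Its flow stays smooth and strictly convex until the first time in $(0,t_0)$ at
which a radius vanishes. At that time the hypersurface is bounded and its largest principal
curvature blows up. This proves (ii). \qed

\end{document}
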